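\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem*{Not*}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rprod}{{\textstyle\prod}'}

\begin{document}


\title[Whitehead groups and the Bass conjecture]
{Whitehead groups and the Bass conjecture without controlled topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farrell and Linnell determined $K_0$ and the Whitehead group, up to
torsion, for group algebras of torsion-free elementary amenable groups
in prime characteristic. They also proved an induction theorem for
$K_0$ which allows torsion in the group, and deduced the strong Bass
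conjecture for elementary amenable groups. We give a short algebraic
proof of these theorems. The main tool is the exact sequence of an
ideal.
\end{abstract}

\maketitle

\section{Introduction} \label{Sintro}

Fix a prime $p$ and a field $k$ of characteristic $p$. For a group
$\Gamma$, the Whitehead group $\Wh^k(\Gamma)$ is $K_1(k\Gamma)$ modulo
the classes of the units $ag$, where $0\ne a\in k$ and $g\in\Gamma$.
A group is elementary amenable if it lies in every class that contains
the finite groups and $\Z$ and is closed under extensions and directed
unions. We write $M[1/p]$ for $M\otimes\Z[1/p]$. The subject of this
paper is a new proof of the three main theorems of Farrell and Linnell
\cite[Theorems 1.1, 1.2 and 1.6]{FL}. The first two are

\begin{Thm} \label{Twh}
If $\Gamma$ is elementary amenable and torsion-free, then every element
of $\Wh^k(\Gamma)$ has $p$-power order.
\end{Thm}

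\begin{Thm} \label{TK0}
If $\Gamma$ is elementary amenable, then $K_0(k\Gamma)[1/p]$ is the sum
of the images of the groups $K_0(kG)[1/p]$ with $G\le\Gamma$ finite.
Moreover $K_n(k\Gamma)[1/p]=0$ for $n<0$.
\end{Thm}

In \cite{FL} these are stated after tensoring with $\mathbb{Q}$.
Bartels, L\"uck and Reich \cite{BLR} showed, as part of a more general
result, that it is enough to invert $p$. The third theorem is the
strong Bass conjecture \cite[4.5]{Bass79} for these groups. Here $r_P$
is the Hattori--Stallings trace, whose definition is recalled in
Section \ref{SBass}.

\begin{Thm} \label{TBass}
Suppose that $\Gamma$ is elementary amenable, that $R$ is an integral
domain, and that the order of $g\in\Gamma$ is infinite or is a nonunit
of $R$. Then $r_P(g)=0$ for every finitely generated projective
$R\Gamma$-module $P$.
\end{Thm}

For $R=\mathbb{C}$ this conclusion was proved for amenable groups in
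\cite{BCM}, and a proof for all groups has been announced in
\cite{OpenAI}. Those results do not cover positive characteristic, nor
Theorems \ref{Twh} and \ref{TK0}. The remaining results of \cite{FL},
on idempotents and on the field with two elements, are not discussed
here.

The difficulty in Theorems \ref{Twh} and \ref{TK0} is to pass through
an extension with virtually abelian quotient. For this Farrell and
Linnell use a double induction on the dimension and holonomy of a
crystallographic group, twisted Nil groups, Swan's induction theory,
and Quinn's stability theorem and spectral sequence \cite{Quinn82}.
The route of \cite{BLR} rests on the Farrell--Jones conjecture for
virtually abelian groups, whose proofs \cite{Quinn05,BFL} use
controlled $K$-theory and hyperelementary induction.

We use none of these, and our $K$-theoretic input is the list of
textbook facts in Section \ref{Sprelim}. The inductive step concerns a
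group acting on $\Z^m$ by translations and coordinate permutations. We
cut a $K$-theory class along the coordinate hyperplanes, using the
exact sequence of an ideal, and then wrap it around the torus
$(\Z/s)^m$. A torus cut along these hyperplanes is a box, and it
follows that the wrapped class comes from point stabilizers. If $s$ is
a power of $p$, wrapping is invertible once $p$ is inverted, and this
completes the step.

Several ingredients have antecedents. Transferring to a large torus is
the idea of Farrell and Hsiang \cite{FH}, on which \cite{FL} is also
based; see \cite{BL} for a modern version. The cut ring is a version
in several variables of the Toeplitz extension \cite{PV,Cortinas}.
Decompositions like that of Lemma \ref{LB} occur in \cite{CEL,KN}, and
Kranz and Nishikawa \cite{KN} use the Burnside ring in a way similar to
Lemma \ref{Ltransfer}. Lemma \ref{LEA} is a variant of the induction
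in \cite{KLM}. The deduction of Theorem \ref{TBass} from Theorem
\ref{TK0} is essentially that of \cite[\S 5]{FL}, which draws on
\cite{Cliff,FM}; it is included for completeness.

\section{Preliminary results} \label{Sprelim}

\begin{Not*}
Rings need not have a $1$, and modules are right modules. For a set
$Y$, the ring of $Y\times Y$ matrices over $R$ with finitely many
nonzero entries is $\Mat_Y(R)$, and $E_{y',y}$ denotes a matrix unit.

An action of $\Gamma$ on $\Z^m$, where $m\ge1$, will be called
\emph{standard} if each $g\in\Gamma$ acts by a formula
\begin{equation} \label{Eaction}
(gx)_{\sigma(i)}=x_i+v_i \qquad (1\le i\le m),
\end{equation}
where $\sigma\in S_m$ and $v\in\Z^m$ depend on $g$. Put
$|g|=\max_i|v_i|$. With the rule $\infty+v_i=\infty$, the action
extends to
\[
X=(\Z\cup\{\infty\})^m
\]
and fixes $\omega=(\infty,\dots,\infty)$. The stabilizer of $x\in X$
is $\Gamma_x$. A subgroup of $\Gamma$ is \emph{small} if it fixes a
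point of $X$ other than $\omega$.
\end{Not*}

\begin{Lem} \label{LEA}
Let $\mathcal{P}$ be a class of groups which contains the finite groups
and is closed under directed unions. Suppose that
$\Gamma\in\mathcal{P}$ whenever $\Gamma$ has a standard action whose
small subgroups all lie in $\mathcal{P}$. Then $\mathcal{P}$ contains
every elementary amenable group.
\end{Lem}

\begin{proof}
Say that $\Gamma$ virtually embeds in $N$ if a subgroup of finite index
in $\Gamma$ embeds in $N$. Let $\mathcal{Y}$ be the class of groups
$N$ such that every group which virtually embeds in $N$ lies in
$\mathcal{P}$. Then $1\in\mathcal{Y}\subseteq\mathcal{P}$. Also
$\mathcal{Y}$ is closed under directed unions, since a finitely
generated group which virtually embeds in a directed union virtually
embeds in one of its terms.

Let $\mathcal{Z}$ be the class of groups $L$ such that
$G\in\mathcal{Y}$ whenever $N\lhd G$, $N\in\mathcal{Y}$ and
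$G/N\cong L$. This class contains the finite groups, is closed under
extensions and directed unions, and is contained in $\mathcal{Y}$. It
remains to prove that $\Z\in\mathcal{Z}$.

So let $\chi\colon G\to\Z$ have kernel $N\in\mathcal{Y}$, and let
$\Delta\le G$ have finite index $m$ in a group $\Gamma$. Choose left
coset representatives $a_1,\dots,a_m$. For $g\in\Gamma$ write
$ga_i=a_{\sigma(i)}h_i$ with $h_i\in\Delta$, and put $v_i=\chi(h_i)$.
Then \eqref{Eaction} defines a standard action. If $H\le\Gamma$ fixes
a point $x$ with $x_i\ne\infty$, then $\chi$ vanishes on
$a_i^{-1}Ha_i\cap\Delta$. Thus every small subgroup virtually embeds
in $N$ and so lies in $\mathcal{P}$. Hence $\Gamma\in\mathcal{P}$.
\end{proof}

We need the following facts about the functors $K_n$ with $n\le1$; see
\cite[\S 2]{Cortinas} and \cite[Chapter XII]{Bass68}. For a ring $I$
without $1$, put $I^+=\Z\oplus I$; then $K_n(I)$ is the kernel of
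$K_n(I^+)\to K_n(\Z)$.
\begin{enumerate}[(K1)]
\item $K_n$ commutes with finite products and direct limits. If $R$
has a $1$, then inner automorphisms act trivially on $K_n(R)$, and the
corner embeddings identify $K_n(R)$ with $K_n(\Mat_Y(R))$. The map
induced by a unital block triangular homomorphism into $\Mat_d(R)$ is
the sum of the maps induced by its diagonal blocks.
\item An ideal $I$ of $R$ gives an exact sequence
\[
K_1(I)\to K_1(R)\to K_1(R/I)\overset{\partial}{\to}K_0(I)\to K_0(R)
\to\cdots
\]
continuing through all negative degrees. If $R$ has a $1$ and
$u\in\GL_d(R/I)$, then $\partial[u]=[\tilde uq\tilde u^{-1}]-[q]$,
where $\tilde u\in\GL_{2d}(R)$ lifts $u\oplus u^{-1}$ and
$q=1_d\oplus0_d$.
\item For $n\le0$, factoring out a nilpotent ideal does not change
$K_n$. For $n<0$, $K_n$ vanishes on semisimple rings, and hence on
$kG$ when $G$ is finite.
\end{enumerate}

Put $Q_1(\Gamma)=\Wh^k(\Gamma)[1/p]$. Let $Q_0(\Gamma)$ be
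$K_0(k\Gamma)[1/p]$ modulo the images of the $K_0(kG)[1/p]$ with
$G\le\Gamma$ finite, and put $Q_n(\Gamma)=K_n(k\Gamma)[1/p]$ for $n<0$.
These groups are functorial for inclusions and commute with directed
unions. Theorems \ref{Twh} and \ref{TK0} assert that they vanish.

\begin{Rem} \label{Rgroupoid}
The algebra $k\mathcal{G}$ of a groupoid $\mathcal{G}$ has the arrows as
a basis; the product of two arrows is their composite if this is
defined, and $0$ otherwise. In each component $O$ choose an object
$o$, with vertex group $\mathcal{G}_o$, and arrows $h_x\colon o\to x$
for $x\in O$, with $h_o=1$. Sending $\gamma\colon x\to x'$ to
$h_{x'}^{-1}\gamma h_xE_{x',x}$ gives
$k\mathcal{G}\cong\bigoplus_O\Mat_O(k\mathcal{G}_o)$. Therefore
$K_n(k\mathcal{G})=\bigoplus_OK_n(k\mathcal{G}_o)$ by (K1).
\end{Rem}

A representation $\rho\colon\Gamma\to\GL_d(k)$ gives a homomorphism
$k\Gamma\to\Mat_d(k\Gamma)$, $g\mapsto g\rho(g)$, and so an endomorphism
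$T_\rho$ of $K_n(k\Gamma)$. This commutes with induction from
subgroups, and for $n=1$ it sends $[ag]$ to $[(ag)^d\det\rho(g)]$.
Hence $T_\rho$ acts on $Q_n(\Gamma)$. By (K1), $\rho\mapsto T_\rho$ is
additive on short exact sequences and takes tensor products to
composites. Given a standard action, let $T_s$ be the operator
attached to the permutation representation on $(\Z/s)^m$.

\begin{Lem} \label{Ltransfer}
If $s$ is a power of $p$, then $T_s$ is an automorphism of
$Q_n(\Gamma)$.
\end{Lem}

\begin{proof}
The representation is $k[t_1,\dots,t_m]/(t_1^s-1,\dots,t_m^s-1)$, where
a translation multiplies by a monomial and $S_m$ permutes the
variables. Put $z_i=t_i-1$. As $k$ has characteristic $p$, the
relations become $z_i^s=0$. Filter by the powers of the ideal
$(z_1,\dots,z_m)$. Translations act trivially on the associated graded
module, and $S_m$ permutes its basis of monomials in the $z_i$. So
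$T_s$ is also the operator attached to the $S_m$-set
$Z=\{0,\dots,s-1\}^m$, on which $\Gamma$ acts through $g\mapsto\sigma$.

A subgroup of $S_m$ with $c$ orbits on $\{1,\dots,m\}$ fixes exactly
$s^c$ points of $Z$. An element of the Burnside ring of $S_m$ is
determined by its numbers of fixed points, so
$\prod_{c=1}^m([Z]-s^c)=0$ in that ring. Consequently
$\prod_{c=1}^m(T_s-s^c)=0$, and the constant term of this polynomial is
a unit of $\Z[1/p]$.
\end{proof}

\section{Cutting and wrapping} \label{Scut}

In this section $\Gamma$ has a fixed standard action on $\Z^m$. For
$x\in X$, let $e_x\colon X\to k$ be the characteristic function of
\[
\{y\in X\mid y_i=x_i\text{ whenever }x_i\ne\infty\}.
\]
The $e_x$ form a basis of a ring $D$ of functions, namely the $m$th
tensor power of the ring of functions on $\Z\cup\{\infty\}$ which take
their value at $\infty$ at all but finitely many points. Form the skew
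group ring
\[
B=\bigoplus_{g\in\Gamma}gD,\qquad (gf)(hf')=gh\,(f\circ h)f'.
\]
Since $ge_xg^{-1}=e_{gx}$, there are ring homomorphisms
\[
\iota_x\colon k\Gamma_x\to B,\quad a\mapsto ae_x,
\qquad\text{and}\qquad
\pi\colon B\to k\Gamma,\quad gf\mapsto f(\omega)g.
\]
Note that $e_\omega=1$ and that $\iota_\omega$ splits $\pi$.

Let $X_r$ be the set of points with exactly $r$ infinite coordinates,
and let $J_r$ be the span of the $ge_x$ with
$x\in X_0\cup\dots\cup X_r$. A product $e_xe_y$ is either $0$ or some
$e_z$, where $z_i=\infty$ precisely when $x_i=y_i=\infty$. Hence
\[
0=J_{-1}\subseteq J_0\subseteq\dots\subseteq J_{m-1}=\ker\pi\subseteq
J_m=B
\]
are ideals, and $e_xe_y\in J_{r-1}$ for distinct $x,y\in X_r$. It
follows that $J_r/J_{r-1}$ is the algebra of the groupoid with object
set $X_r$ and arrows $(g,x)\colon x\to gx$ for $g\in\Gamma$. The image
of $gf\in J_r$ in this algebra is $\sum_{x\in X_r}f(x)(g,x)$.

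\begin{Lem} \label{LB}
\begin{enumerate}[\normalfont(i)]
\item For $n\le1$, the kernel of $\pi_*\colon K_n(B)\to K_n(k\Gamma)$
is generated by the images of the $(\iota_x)_*$ with $x\ne\omega$.
\item The $\iota_x$ induce an isomorphism
$\bigoplus_xK_0(k\Gamma_x)\to K_0(B)$, where $x$ runs through
representatives of the orbits in $X$.
\end{enumerate}
\end{Lem}

\begin{proof}
Consider $\bigoplus_xK_n(k\Gamma_x)\to K_n(J_r)$, the sum being over
orbit representatives in $X_0\cup\dots\cup X_r$. By Remark
\ref{Rgroupoid}, the part of the sum with $x\in X_r$ maps
isomorphically onto $K_n(J_r/J_{r-1})$. So the map is onto, by (K2)
and induction on $r$. The case $r=m-1$ and (K2) give (i). We also see
that $K_1(J_r)\to K_1(J_r/J_{r-1})$ is onto, whence
$K_0(J_{r-1})\to K_0(J_r)$ is injective. The same induction now gives
(ii).
\end{proof}

Next we cut along the coordinate hyperplanes. For $g$ acting as in
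\eqref{Eaction}, put
\[
U_g=\{x\in X\mid x_i<0\Leftrightarrow x_i+v_i<0
\text{ for all $i$ with }x_i\ne\infty\}.
\]
This is a product of cofinite sets containing $\infty$, so its
characteristic function $c_g$ lies in $D$. We have $U_1=X$,
$gU_g=U_{g^{-1}}$ and $U_h\cap h^{-1}U_g\subseteq U_{gh}$. Therefore
\[
C=\bigoplus_{g\in\Gamma}gc_gD
\]
is a subring of $B$ containing $D$. Put $I_r=C\cap J_r$ and
$I=I_{m-1}$. Since $\pi(gc_g)=g$, the map $\pi$ identifies $C/I$ with
$k\Gamma$.

\begin{Lem} \label{LC}
Suppose that $Q_n(H)=0$ for all small $H$ and all $n\le0$.
\begin{enumerate}[\normalfont(i)]
\item $K_n(I)[1/p]=0$ for $n<0$.
\item If $\Gamma$ is torsion-free, then the classes $[e_x]$ with
$x\ne\omega$ generate $K_0(I)[1/p]$ over $\Z[1/p]$.
\end{enumerate}
\end{Lem}

\begin{proof}
The subring $I_r/I_{r-1}$ of $J_r/J_{r-1}$ is spanned by the arrows
$(g,x)$ with $x\in X_r\cap U_g$. These form a subgroupoid, whose vertex
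groups are small if $r<m$. For such $r$, Remark \ref{Rgroupoid} shows
that $K_n(I_r/I_{r-1})[1/p]$ is zero when $n<0$. When $n=0$ and
$\Gamma$ is torsion-free, it is generated by the images of the
idempotents $e_x\in I_r$ with $x\in X_r$. Both assertions follow from
(K2) by induction on $r$.
\end{proof}

We turn to wrapping. From now on $s$ runs through the powers of $p$.
Let $Y=Y_s$ be the box $\{0,\dots,s-1\}^m\subset\Z^m$, and let
$\overline{x}\in Y$ be the reduction of $x\in\Z^m$ modulo $s$. For
$y\in Y$, obtain $y^\circ\in[-s/2,s/2)^m$ by subtracting $s$ from each
coordinate that is at least $s/2$. Define a linear map
\[
w_s\colon B\to\Mat_Y(k\Gamma),\qquad
w_s(gf)=\sum_{y\in Y}f(y^\circ)\,gE_{\overline{gy},y}.
\]
Then $w_s\iota_\omega$ is the homomorphism which defines $T_s$. Let
$A_s$ be the span of those $gE_{gy,y}$ for which both $y$ and $gy$ lie
in $Y$. This is the algebra of a groupoid with object set $Y$, whose
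vertex groups $\Gamma_y$ are small.

\begin{Lem} \label{Lwrap}
\begin{enumerate}[\normalfont(i)]
\item If $b,b'\in B$, then $w_s(bb')=w_s(b)w_s(b')$ for all large $s$.
\item If $b\in C$, then $w_s(b)\in A_s$ for all large $s$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) We may take $b=gf$ and $b'=hf'$. It suffices to show that, for
large $s$, the function $f$ has the same value at $h(y^\circ)$ as at
$(\overline{hy})^\circ$ for all $y\in Y$. These points are congruent
modulo $s$, and their coordinates have absolute value at most
$s/2+|h|$. Wherever they differ, both coordinates therefore have
absolute value at least $s/2-|h|$. For large $s$, replacing such
coordinates by $\infty$ does not change the value of $f$.

(ii) We may take $b=gf$ with $f$ vanishing outside $U_g$. Let
$s\ge2|g|$ and suppose $f(y^\circ)\ne0$, so that $y^\circ\in U_g$. If
$y_i<s/2$, then $y_i+v_i<s$, and $y_i+v_i\ge0$ because
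$y_i^\circ=y_i\ge0$. If $y_i\ge s/2$, then $y_i+v_i\ge0$, and
$y_i-s+v_i<0$ because $y_i^\circ=y_i-s<0$. Thus $gy\in Y$.
\end{proof}

For rings or abelian groups $R_s$, write
$\rprod R_s=\prod_sR_s/\bigoplus_sR_s$. This is the direct limit of
the products $\prod_{s\ge t}R_s$, so for rings there is a natural map
$K_n(\rprod R_s)\to\rprod K_n(R_s)$. By Lemma \ref{Lwrap}(i) the $w_s$
define a ring homomorphism $w\colon B\to\rprod\Mat_{Y_s}(k\Gamma)$, and
we obtain
\[
\Theta\colon K_n(B)\longrightarrow\rprod K_n(k\Gamma)
\longrightarrow\rprod Q_n(\Gamma).
\]

\begin{Prop} \label{Pwrap}
Let $n\le1$, and suppose that $Q_n(H)=0$ for all small $H$.
\begin{enumerate}[\normalfont(i)]
\item $\Theta$ vanishes on the image of $K_n(C)$.
\item If $\eta\in K_n(B)$ and $\Theta(\eta)=0$, then $\pi_*\eta$ is
zero in $Q_n(\Gamma)$.
\end{enumerate}
\end{Prop}

\begin{proof}
The hypothesis implies that $K_n(kH)\to Q_n(\Gamma)$ is zero for small
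$H$. By Remark \ref{Rgroupoid}, $K_n(A_s)\to Q_n(\Gamma)$ is zero as
well. Since $w(C)\subseteq\rprod A_s$, this proves (i).

Likewise $w\iota_x$ takes values in $\rprod\Mat_{Y_s}(k\Gamma_x)$, so
$\Theta\circ(\iota_x)_*=0$ for $x\ne\omega$. By Lemma \ref{LB}(i),
$\Theta$ vanishes on $\ker\pi_*$. Therefore
\[
\Theta(\eta)=\Theta\bigl((\iota_\omega)_*\pi_*\eta\bigr)
=(T_s\pi_*\eta)_s,
\]
and (ii) follows from Lemma \ref{Ltransfer}.
\end{proof}

\section{$K_0$ of elementary amenable groups} \label{SK0}

\begin{Thm} \label{Tstep0}
Suppose that $\Gamma$ has a standard action such that $Q_n(H)=0$ for
all small $H$ and all $n\le0$. Then $Q_n(\Gamma)=0$ for all $n\le0$.
\end{Thm}

\begin{proof}
Let $n\le0$. The sequence $K_n(C)\to K_n(k\Gamma)\to K_{n-1}(I)$ is
exact, and its last term is $p$-power torsion by Lemma \ref{LC}(i).
So the image of $K_n(C)$ generates $Q_n(\Gamma)$ over $\Z[1/p]$. This
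image is zero by Proposition \ref{Pwrap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TK0}]
Let $\mathcal{P}_0$ be the class of groups on which $Q_n$ vanishes for
all $n\le0$. It contains the finite groups by (K3) and is closed under
directed unions. Apply Theorem \ref{Tstep0} and Lemma \ref{LEA}.
\end{proof}

\section{Whitehead groups of elementary amenable groups} \label{SWh}

An invertible matrix over $k\Gamma$ need not lift to an invertible
matrix over $C$, even stably. However a suitable power of it does lift
to an isomorphism between the images of two diagonal idempotents, and
this is enough.

\begin{Thm} \label{Tstep1}
Suppose that $\Gamma$ is torsion-free and has a standard action such
that $Q_n(H)=0$ for all small $H$ and all $n\le1$. Then
$Q_1(\Gamma)=0$.
\end{Thm}

\begin{proof}
Let $u\in\GL_d(k\Gamma)$. In proving that $[u]$ is zero in
$Q_1(\Gamma)$ we may replace $u$ by $u^{p^j}$. So by Lemma
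\ref{LC}(ii) we may assume that
\[
\partial[u]=[\varepsilon']-[\varepsilon]\quad\text{in }K_0(I),
\]
where $\varepsilon$ and $\varepsilon'$ are diagonal matrices whose
diagonal entries have the form $e_x$ with $x\ne\omega$. In the
notation of (K2), the idempotents
$\tilde uq\tilde u^{-1}\oplus1_l\oplus\varepsilon$ and
$q\oplus1_l\oplus\varepsilon'$ then have isomorphic images over $I^+$
for some $l$. Modulo $I$ the isomorphism is a matrix
$a_0\in\GL_{d+l}(\Z)$. Extend scalars to $C$ and compose with the
isomorphism $\tilde u$ from the image of $q$ to that of
$\tilde uq\tilde u^{-1}$. Putting $F=1_{d+l}\oplus\varepsilon$ and
$F'=1_{d+l}\oplus\varepsilon'$, we obtain matrices $a=F'aF$ and
$b=FbF'$ over $C$ with
\[
ba=F,\qquad ab=F',\qquad \pi(a)=a_0(u\oplus1_l)\oplus0.
\]

In particular $[\varepsilon]=[\varepsilon']$ in $K_0(B)$. In the
decomposition of Lemma \ref{LB}(ii), $[e_x]$ is the class of the free
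module of rank one in the summand belonging to the orbit of $x$. This
class has infinite order, as the augmentation shows. Hence each orbit
contributes equally many entries to $\varepsilon$ and to
$\varepsilon'$. Since $ge_xg^{-1}=e_{gx}$, there is a monomial matrix
$\mu=1_{d+l}\oplus\mu'$, with nonzero entries in $\Gamma$, such that
$\mu F'\mu^{-1}=F$. The matrix
\[
\beta=\mu a+1-F
\]
is invertible over $B$, with inverse $b\mu^{-1}+1-F$, and
$\pi_*[\beta]=[u]$ in $\Wh^k(\Gamma)$. By Proposition \ref{Pwrap}(ii),
it remains to show that $[w_s(\beta)]=0$ in $Q_1(\Gamma)$ for large
$s$.

Now $w_s(F)$ and $w_s(F')$ are diagonal matrices of zeros and ones.
Form $a_s$ from $w_s(a)$ by keeping the rows where $w_s(F')$ has a one
and the columns where $w_s(F)$ has a one. Form $b_s$ from $w_s(b)$ in
the same way, with $F$ and $F'$ exchanged. For large $s$ these
matrices are mutually inverse, by Lemma \ref{Lwrap}(i). Permuting rows
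or columns, or multiplying them by group elements, does not alter a
class in $\Wh^k(\Gamma)$. As $w_s(\mu)$ is monomial with nonzero
entries in $\Gamma$, the matrices $w_s(\beta)$ and $a_s$ have the same
class.

Each row and column of $a_s$ and $b_s$ is labelled by a point of $Y$.
By Lemma \ref{Lwrap}(ii), for large $s$ an entry $\alpha$ with row
label $y'$ and column label $y$ is a linear combination of elements $g$
with $gy=y'$. Choose $h_y\in\Gamma$ carrying a base point $o$ of the
orbit of $y$ to $y$. Replace each entry $\alpha$ by
$h_{y'}^{-1}\alpha h_y$, and sort the rows and columns by orbit. Then
$a_s$ and $b_s$ become mutually inverse block diagonal matrices, each
block having its entries in some $k\Gamma_o$. The blocks are square,
because $k\Gamma_o$ maps onto $k$. Each $\Gamma_o$ is small, so
$Q_1(\Gamma_o)=0$, and therefore $[a_s]=0$ in $Q_1(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Twh}]
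Let $\mathcal{P}_1$ consist of the groups $\Gamma\in\mathcal{P}_0$ which
either have torsion or satisfy $Q_1(\Gamma)=0$. This class contains
the finite groups, since $\Wh^k(1)=0$, and is closed under directed
unions. By Theorems \ref{Tstep0} and \ref{Tstep1} it satisfies the
remaining hypothesis of Lemma \ref{LEA}.
\end{proof}

\section{The strong Bass conjecture} \label{SBass}

Let $S$ be a commutative ring with $1$ and let $g\in\Gamma$. Adding up
the coefficients of the conjugates of $g$ defines a trace
$S\Gamma\to S$. If $P$ is the image of an idempotent matrix $e$ over
$S\Gamma$, then $r_P(g)$ is the value of this trace on $\sum_ie_{ii}$.
We thus have a homomorphism $r_g\colon K_0(S\Gamma)\to S$,
$[P]\mapsto r_P(g)$, which is natural in $S$. The commutative algebra
used below is in \cite[Chapters 5, 7 and 10]{AM}.

\begin{Lem} \label{LBass}
Let $S$ be a Noetherian integral domain of characteristic $0$, with a
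maximal ideal $M$ such that $k=S/M$ has characteristic $p$, and put
$S_j=S/M^j$. Suppose that $\Gamma$ is elementary amenable and that the
order of $g\in\Gamma$ is infinite or divisible by $p$. Then
$r_g\colon K_0(S_j\Gamma)\to S_j$ is zero for all $j\ge1$.
\end{Lem}

\begin{proof}
By (K3), reduction identifies $K_0(S_j\Gamma)$ with $K_0(k\Gamma)$. The
maps $r_g$ therefore combine to give a homomorphism
$\hat r_g\colon K_0(k\Gamma)\to\hat S=\varprojlim S_j$, and we must show
that it is zero. The additive group of $\hat S$ is torsion-free,
because $\hat S$ is flat over $S$. By Theorem \ref{TK0}, we need only
consider classes induced from a finite subgroup $G$. On these,
$\hat r_g$ is the sum of the corresponding maps for the conjugacy
classes of $G$ which consist of $\Gamma$-conjugates of $g$. There are
no such classes if $g$ has infinite order. So we may assume that
$\Gamma=G$ is finite and that $p$ divides the order of $g$.

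Let $P=e(S_jG)^d$ with $e$ idempotent, and let $c$ be the order of the
centralizer of $g$. The $S_j$-linear trace of $g^{-1}$ on $P$ is the
trace of $\xi\mapsto e\xi g^{-1}$ on $(S_jG)^d$. Computing in the
basis of group elements shows that this is $c\,r_P(g)$.

Write $g=ab$, where $a\ne1$ is the $p$-part of $g$ and $b$ is its
$p'$-part, and put $\Lambda=S_j\langle b\rangle$. Then $P$ is finitely
generated projective over $\Lambda\langle a\rangle=S_j\langle g\rangle$.
In this commutative ring $p$ is nilpotent, and hence so is $a-1$. It
follows that $P\cong P_0\otimes_\Lambda\Lambda\langle a\rangle$, where
$P_0=P/P(a-1)$, since the two projective modules agree modulo $a-1$.
Now $g^{-1}$ permutes the summands $P_0\otimes a^i$ and fixes none of
them, so its trace is $0$. Thus $c\,\hat r_g=0$, and so $\hat r_g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TBass}]
An idempotent matrix involves only finitely many coefficients, so we
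may assume that $R$ is a finitely generated ring. Then $R$ is
Noetherian, its quotients by maximal ideals are finite fields, and its
maximal ideals intersect in $0$.

Suppose that $R$ has characteristic $0$. Choose a maximal ideal $M$,
containing the order of $g$ if that order is finite. Lemma \ref{LBass}
with $S=R$ gives $r_P(g)\in\bigcap_jM^j$, which is $0$ by Krull's
intersection theorem.

Suppose that $R$ has characteristic $p$. Then the order of $g$ is
infinite or divisible by $p$. For each maximal ideal $N$ of $R$, the
finite field $R/N$ is a quotient of $S=\Z[t]$. Lemma \ref{LBass} with
$j=1$ gives $r_P(g)\in N$. As $N$ was arbitrary, $r_P(g)=0$.
\end{proof}

\end{document}
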